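\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{array}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Limit points near $1$ for the quality of an $ABC$ triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quality of a triple of coprime positive integers with $a+b=c$ is $\log c/\log\rad(abc)$. The $ABC$ Conjecture implies that $1$ is a limit point of the set of qualities, and Filaseta and Konyagin proved unconditionally that there is a limit point in $[1,\frac32)$. We prove unconditionally that there is one in $[1,\frac65]$. We also prove that the $ABC$ Conjecture is equivalent to the absence of limit points in the bounded interval $(1,\frac32]$.
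\end{abstract}

\maketitle

\section{Introduction}

An $ABC$ \textit{triple} consists of coprime positive integers $a,b,c$ such that $a+b=c$, and its \textit{quality} is
\[
q(a,b,c)=\frac{\log c}{\log\rad(abc)},
\]
where $\rad(n)$ is the product of the primes dividing $n$. Let $\mathcal{L}\subset\R$ be the set of limit points of the set of all qualities. The $ABC$ Conjecture of Masser and Oesterl\'e \cite{Oes} asserts that, for any $\epsilon>0$, the quality exceeds $1+\epsilon$ only finitely often. Browkin, Filaseta, Greaves, and Schinzel \cite{BFGS} deduced from it that $\mathcal{L}=[\frac13,1]$. Without any hypothesis they obtained $[\frac13,\frac{15}{16}]\subset\mathcal{L}$, which Greaves and Nitaj \cite{GN} extended to $[\frac13,\frac{36}{37}]\subset\mathcal{L}$.

Much less is known at and above $1$. The triples $(1,2^n-1,2^n)$ have quality at least $1-o(1)$, but known lower bounds for their radicals do not prevent these qualities from tending to infinity. It is therefore not obvious that $\mathcal{L}$ meets $[1,\infty)$ at all. In 1998, Filaseta and Konyagin \cite{FK} proved that $\mathcal{L}$ meets $[1,\frac32)$, and to our knowledge this interval has not been shortened since. Our first result is the following:

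\begin{mainthm}\label{Thm1}
The set of qualities of $ABC$ triples has a limit point in $[1,\frac65]$. More precisely, for each $\epsilon>0$ there is a constant $C$ such that, for every sufficiently large $X$, some $ABC$ triple satisfies
\[
X\le c\le X^{C}\qquad\text{and}\qquad 1-\epsilon\le q(a,b,c)\le\tfrac65+\epsilon.
\]
\end{mainthm}

Our second result restricts the way in which the $ABC$ Conjecture could fail.

\begin{mainthm}\label{Thm2}
The $ABC$ Conjecture holds if and only if the set of qualities of $ABC$ triples has no limit point in $(1,\frac32]$.
\end{mainthm}

\noindent These statements follow from Theorems \ref{mainthm} and \ref{equivthm}, respectively. No step of either proof depends on a computer.

The proof of Theorem \ref{Thm1} starts from the identity
\begin{equation}\label{sextic}
(x-1)^3(x+4)^2(x-5)+432x=(x+1)^3(x-4)^2(x+5),
\end{equation}
for which we claim no novelty. It has degree six and all of its factors are linear. Hence, when it is evaluated at a rational number, a collapse in the radical of one factor moves the reciprocal of the quality by at most about $\frac16$. If the factors could be made to collapse one at a time, then the reciprocal of the quality could not jump over $[\frac56,1]$. This principle comes from Filaseta and Konyagin \cite{FK}, who apply a cubic identity at the first term of a geometric progression at which a radical is small.

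For \eqref{sextic} we work with a lattice of rank two in place of a progression, and we have to control the accumulated loss in the five factors that have not collapsed. In Section \ref{sec:maps}, we give three changes of variable in \eqref{sextic} such that consecutive ones share six of their eight homogeneous linear factors. In Section \ref{sec:links}, we use these overlaps to show that, if the qualities avoid a neighborhood of $[1,\frac65]$, then having a large radical is a property that spreads through the lattice in every direction. Section \ref{sec:radicals} supplies a region from which it can start to spread. The one analytic input is the count of squarefree integers in intervals of length $x^{1/5+\epsilon}$, due to Filaseta and Trifonov \cite{FT} and Tolev \cite{Tol}. We complete the proof in Section \ref{sec:main}, where we also prove Theorem \ref{Thm2}. For the latter we use overlapping cubic identities to carry a single triple of high quality along an entire arithmetic progression.

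Theorem \ref{Thm2} has the following immediate consequence:

\begin{maincor}
Let $\delta>0$. If the $ABC$ Conjecture holds for the triples of quality at most $\frac32+\delta$, then it holds for all triples.
\end{maincor}

We do not prove that $1\in\mathcal{L}$, and this problem remains open. We also leave open whether $\frac32$ can be replaced by $\frac65$ in Theorem \ref{Thm2}.

\subsection{Notation and terminology}

Write a rational number $t$ as $A/B$ with $A,B$ coprime and $B>0$, and let $h(t)=\log\max\{|A|,B\}$ be its height. For $s=s_1/s_2\in\Q$ in lowest terms put $L_s(X,Y)=s_2X-s_1Y$, and put $L_\infty(X,Y)=Y$. For $s\neq t$, and for a finite set $S\subset\PP^1(\Q)$ not containing $t$, we define
\[
r_s(t)=\log\rad\bigl(L_s(A,B)\bigr)\qquad\text{and}\qquad r_S(t)=\sum_{s\in S}r_s(t).
\]
Then
\begin{equation}\label{trivial}
0\le r_s(t)\le h(t)+O_s(1).
\end{equation}
If $t\ne0,\pm1$, then $|A|$, $B$, $|A-B|$ form an $ABC$ triple in some order. Its largest term $c$ satisfies $h(t)\le\log c\le h(t)+\log 2$. Consequently
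\[
\lambda(t)=\frac{r_{\{0,1,\infty\}}(t)}{h(t)}
\]
differs from the reciprocal of its quality by $O(1/h(t))$. Every triple other than $(1,1,2)$ arises in this way from the negative number $t=-a/b$.

The set $\mathcal{L}$ consists precisely of the finite limits of $q$ along sequences of distinct triples, because $q$ takes each value only finitely often. Indeed, if $q(a,b,c)$ is rational, then $c$ and $abc$ have the same prime factors and $a=b=1$. For the triples with a given irrational quality, the numbers $\log\rad(abc)$ span a $\Q$-vector space of dimension at most $2$ by the six exponentials theorem \cite[Chapter II]{Lang}. These triples therefore involve finitely many primes, and are finite in number by Mahler's theorem on $S$-unit equations \cite{Mah}.

We will use the following result on squarefree integers.

\begin{theorem}[{\cite{FT,Tol}}]\label{short}
Fix $\sigma$ with $\frac15<\sigma<1$. As $x\to\infty$ with $x^{\sigma}\le y\le x$, the number of squarefree integers in $(x,x+y]$ is $(6/\pi^2+o(1))y$.
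\end{theorem}

\section{Maps with Rational Cusps}\label{sec:maps}

The \textit{cusps} of a nonconstant $\varphi\in\Q(x)$ are the points of $\PP^1(\overline{\Q})$ that it sends to $0$, $1$, or $\infty$.

\begin{lemma}\label{transfer}
Let $\varphi\in\Q(x)$ have degree $d\geq1$, and suppose that its set $S$ of cusps lies in $\PP^1(\Q)$. Then for $t\in\Q\setminus S$,
\[
h(\varphi(t))=d\,h(t)+O_\varphi(1)\qquad\text{and}\qquad r_{\{0,1,\infty\}}(\varphi(t))=r_S(t)+O_\varphi(1).
\]
\end{lemma}

\begin{proof}
The first estimate is standard \cite[Theorem VIII.5.6]{Sil}. For the second, write $\varphi(X/Y)=F/G$ with $F,G\in\Z[X,Y]$ coprime forms of degree $d$. Then
\[
FG(F-G)=n\prod_{s\in S}L_s^{n_s}
\]
for a nonzero integer $n$ and positive integers $n_s$. Let $N\neq0$ be the product of $n$, the resultant of $F$ and $G$, and the resultants of all pairs of distinct forms $L_s$. Let $t=A/B$, and let $p\nmid N$ be prime. Then $p$ does not divide both $F(A,B)$ and $G(A,B)$. Hence $p$ divides a term of the triple attached to $\varphi(t)$ if and only if it divides some $L_s(A,B)$, and in that case $s$ is unique. So $p$ contributes equally to both sides. The primes dividing $N$ contribute $O_\varphi(1)$.
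\end{proof}

We call a set $K\subset\Q^\times$ of six elements a \textit{sextic set} if $K\cup\{0,\infty\}$ is the set of cusps of a rational function of degree $6$ over $\Q$. For each such $K$ we fix one such function $\varphi_K$. Composing with $x\mapsto x/z$ and with $x\mapsto1/x$ shows that $zK$, for $z\in\Q^\times$, and $K^{-1}$ are again sextic sets.

\begin{lemma}\label{threesets}
The sets
\begin{align*}
K_1&=\left\{1,\ 9,\ -1,\ \tfrac23,\ \tfrac32,\ \tfrac19\right\},\\
K_2&=\left\{-\tfrac83,\ \tfrac{16}9,\ -1,\ \tfrac23,\ \tfrac32,\ \tfrac19\right\},\\
K_3&=\left\{-\tfrac83,\ \tfrac{16}9,\ -1,\ \tfrac23,\ -\tfrac{32}{27},\ -16\right\}
\end{align*}
are sextic sets, and $|K_1\cap K_2|=|K_2\cap K_3|=4$.
\end{lemma}

\begin{proof}
Let $P(x)=(x-1)^3(x+4)^2(x-5)$. Expanding gives
\[
P(x)=x^6-30x^4+165x^2-216x+80,
\]
so that $P(-x)-P(x)=432x$, which is \eqref{sextic}. Thus $\varphi(x)=P(x)/P(-x)$ has degree $6$, and its cusps are $0,\infty,\pm1,\pm4,\pm5$. Table \ref{ta:mobius} lists their images under three M\"obius transformations $\mu_i$. It shows that the set of cusps of $\varphi\circ\mu_i^{-1}$ is $K_i\cup\{0,\infty\}$. The last assertion is clear.
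\end{proof}

\begin{table}[ht]
\caption{The images of the cusps under $\mu_i$}\label{ta:mobius}
\renewcommand{\arraystretch}{1.6}
$\begin{array}{cc|cccccccc}\hline
i&\mu_i(x)&0&\infty&1&-1&4&-4&5&-5\\\hline
1&\frac{5-x}{5+x}&1&-1&\frac23&\frac32&\frac19&9&0&\infty\\
2&\frac{2(x+4)}{3(x-1)}&-\frac83&\frac23&\infty&-1&\frac{16}9&0&\frac32&\frac19\\
3&-\frac{8(x-1)}{3(x+4)}&\frac23&-\frac83&0&\frac{16}9&-1&\infty&-\frac{32}{27}&-16\\\hline
\end{array}$
\end{table}

\begin{lemma}\label{cubics}
Let $S$ be the image of $\{0,1,3,9,\infty\}$ or of $\{0,1,3,4,\infty\}$ under an invertible affine map over $\Q$. Then $S$ is the set of cusps of a rational function of degree $3$ over $\Q$.
\end{lemma}

\begin{proof}
The identities
\[
x^2(x-9)+27(x-1)=(x-3)^3\qquad\text{and}\qquad(x-1)^2(x-4)+4=x(x-3)^2
\]
show that the two sets are the sets of cusps of $x^2(x-9)/(x-3)^3$ and $x(x-3)^2/4$, respectively. Now compose with the inverse of the affine map.
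\end{proof}

\section{Linked Sextic Sets}\label{sec:links}

Let $\Gamma=\{\pm2^i3^j\mid i,j\in\Z\}$, and define the homomorphism $e:\Gamma\to\Z^2$ by $e(\pm2^i3^j)=(i,j)$. We write $\|w\|$ for the Euclidean length of $e(w)$. A \textit{link} is an ordered pair $(K,K')$ of sextic sets contained in $\Gamma$ such that
\[
|K\cap K'|=4\qquad\text{and}\qquad1\in K\setminus K'.
\]
Its \textit{base} is the set $(K\cup K')\setminus\{1\}$, which has seven elements. By Lemma \ref{threesets}, the three pairs in Table \ref{ta:links} are links. If $(K,K')$ is a link with base $Z$, then $(K^{-1},K'^{-1})$ is a link with base $Z^{-1}$. Let $\mathcal{K}$ consist of the three links in Table \ref{ta:links} and their three inverses.

\begin{table}[ht]
\caption{Three links, the elements $z$ of their bases, and the vectors $e(z)$}\label{ta:links}
\renewcommand{\arraystretch}{1.45}
\setlength{\arraycolsep}{4pt}
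\small
$\begin{array}{c|ccccccc}\hline
\left(\frac19K_1,\frac19K_2\right)&\frac19&-\frac19&\frac2{27}&\frac16&\frac1{81}&-\frac8{27}&\frac{16}{81}\\
&(0,-2)&(0,-2)&(1,-3)&(-1,-1)&(0,-4)&(3,-3)&(4,-4)\\\hline
\left(\frac9{16}K_2,\frac9{16}K_1\right)&\frac9{16}&-\frac9{16}&\frac38&\frac{27}{32}&\frac1{16}&\frac{81}{16}&-\frac32\\
&(-4,2)&(-4,2)&(-3,1)&(-5,3)&(-4,0)&(-4,4)&(-1,1)\\\hline
\left(-\frac1{16}K_3,-\frac1{16}K_2\right)&-\frac1{24}&\frac16&\frac1{16}&-\frac19&-\frac3{32}&-\frac1{144}&\frac2{27}\\
&(-3,-1)&(-1,-1)&(-4,0)&(0,-2)&(-5,1)&(-4,-2)&(1,-3)\\\hline
\end{array}$
\end{table}

The next lemma rests on the fact that every open half-plane bounded by a line through the origin contains the image of one of the six bases. In bootstrap percolation this condition is known as the absence of stable directions \cite{BSU}, and the way we use it is standard there.

\begin{lemma}\label{descent}
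There is an absolute constant $R$ with the following property. For each $w\in\Gamma$ with $\|w\|>R$, some link in $\mathcal{K}$ satisfies $\|wz\|<\|w\|$ for all $z$ in its base.
\end{lemma}

\begin{proof}
We claim that for each nonzero $\xi=(\alpha,\beta)\in\R^2$, some link in $\mathcal{K}$ satisfies $\xi\cdot e(z)<0$ for all $z$ in its base. Since $\mathcal{K}$ is closed under inversion, we may replace $\xi$ by $-\xi$. So we may assume that either $\alpha>0$, or $\alpha=0$ and $\beta>0$.

\textbf{Case 1.} Suppose $\beta>\alpha\geq0$. The vectors of the first link in Table \ref{ta:links} are nonzero and are nonnegative combinations of $(1,-1)$ and $(-1,-1)$. Both of these have negative inner product with $\xi$.

\textbf{Case 2.} Suppose $\alpha>0$ and $\beta<\alpha$. The vectors of the second link are nonzero and are nonnegative combinations of $(-1,0)$ and $(-1,1)$. Again both have negative inner product with $\xi$.

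\textbf{Case 3.} Suppose $\alpha=\beta>0$. Each vector of the third link has negative coordinate sum.

This proves the claim. By compactness of the unit circle, there is a $\kappa>0$ such that for each unit vector $\xi$, some link in $\mathcal{K}$ satisfies $\xi\cdot e(z)\le-\kappa$ throughout its base. Apply this to $\xi=e(w)/\|w\|$. As $\|z\|^2\le34$ for every $z$ in Table \ref{ta:links}, we get
\[
\|wz\|^2\le\|w\|^2-2\kappa\|w\|+34.
\]
Hence we may take $R=17/\kappa$.
\end{proof}

For the rest of this section and the next, fix $\eta$ with $0<\eta<\frac1{10}$ and set
\[
I_\eta=\left[\tfrac56-2\eta,\ 1+2\eta\right].
\]
For distinct $t,z\in\Q^\times$ put
\[
\rho(t)=r_0(t)+r_\infty(t)\qquad\text{and}\qquad D_z(t)=h(t)-r_z(t).
\]
By \eqref{trivial}, $D_z(t)$ is bounded below in terms of $z$. We say that $t\neq0,\pm1$ is \textit{ordinary} if $\lambda(t)>1$, or equivalently, if $D_1(t)<\rho(t)$.

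If $t=A/B$ and $z=z_1/z_2$ in lowest terms, then $t/z=z_2A/(z_1B)$, and $\gcd(z_2A,z_1B)$ divides $z_1z_2$. Therefore $h(t/z)$, $\rho(t/z)$, $r_1(t/z)$ differ by $O_z(1)$ from $h(t)$, $\rho(t)$, $r_z(t)$, respectively. In particular,
\begin{equation}\label{ordinary}
t/z\text{ is ordinary}\qquad\Longrightarrow\qquad D_z(t)\le\rho(t)+O_z(1).
\end{equation}

\begin{proposition}\label{spread}
Let $(K,K')\in\mathcal{K}$, and let $t\in\Q$ have height sufficiently large in terms of $\eta$. Suppose that

$(1)$ neither $\lambda(\varphi_K(t))$ nor $\lambda(\varphi_{K'}(t))$ lies in $I_\eta$;

$(2)$ $\rho(t)\le(\frac15+\eta)h(t)$;

$(3)$ $r_1(t)\ge\rho(t)-\eta h(t)$;

$(4)$ $t/z$ is ordinary for each $z$ in the base of $(K,K')$.

\noindent Then $t$ is ordinary.
\end{proposition}

\begin{proof}
We abbreviate $h(t),\rho(t),D_z(t)$ to $h,\rho,D_z$. All implied constants are absolute, since $\mathcal{K}$ is finite. For $J\in\{K,K'\}$ let
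\[
E_J=\sum_{z\in J}D_z-\rho.
\]
Then $r_{J\cup\{0,\infty\}}(t)=6h-E_J$, and Lemma \ref{transfer} gives
\[
\lambda(\varphi_J(t))=1-\frac{E_J}{6h}+O\!\left(\frac1h\right).
\]
If $E_J\le(1+6\eta)h$, then this exceeds $\frac56-2\eta$, and so by $(1)$ it exceeds $1+2\eta$. Thus, for large $h$,
\begin{equation}\label{jump}
E_J\le(1+6\eta)h\qquad\Longrightarrow\qquad E_J<-6\eta h.
\end{equation}

We first apply this to $K'$, all of whose elements lie in the base. By $(4)$, \eqref{ordinary}, and $(2)$,
\[
E_{K'}\le5\rho+O(1)\le(1+5\eta)h+O(1).
\]
Hence $E_{K'}<0$ by \eqref{jump}. Since each $D_z$ is bounded below, it follows that
\[
\sum_{z\in K\cap K'}D_z\le\rho+O(1).
\]

Now $K$ consists of $K\cap K'$, the element $1$, and one more element $z_0$ of the base. We have $D_{z_0}\le\rho+O(1)$ by $(4)$ and \eqref{ordinary}, while $D_1\le(1+\eta)h-\rho$ by $(3)$. Adding these three estimates yields
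\[
E_K\le\rho+\rho+\bigl((1+\eta)h-\rho\bigr)-\rho+O(1)=(1+\eta)h+O(1).
\]
By \eqref{jump}, $E_K<-6\eta h$. Using once more that each $D_z$ is bounded below, we conclude that $D_1-\rho\le E_K+O(1)<0$.
\end{proof}

\section{Radicals of Linear Forms}\label{sec:radicals}

In this section we choose a coset of $\Gamma$ in $\Q^\times$ to which Proposition \ref{spread} can be applied. We begin with a well-known bound; see \cite{dB} for a sharper one.

\begin{lemma}\label{rankin}
Let $\epsilon>0$ and $X,Y\geq1$. The number of positive integers $n\le X$ with $\rad(n)\le Y$ is $O_\epsilon(YX^\epsilon)$.
\end{lemma}

\begin{proof}
The number in question is at most
\[
YX^\epsilon\sum_{n\ge1}\frac1{n^\epsilon\rad(n)}=YX^\epsilon\prod_p\left(1+\frac1{p(p^\epsilon-1)}\right),
\]
and the product converges.
\end{proof}

\begin{lemma}\label{almost}
Fix a positive integer $M$ and $\sigma$ with $\frac15<\sigma<1$. As $x\to\infty$ with $x^\sigma\le y\le x$, at most $(1/M+o(1))y$ integers $n\in(x,x+y]$ satisfy $\rad(n)<n/M^2$.
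\end{lemma}

\begin{proof}
Each $n$ is uniquely of the form $l^2n'$ with $l\geq1$ and $n'$ squarefree, and $\rad(n)\ge n/M^2$ if $l\le M$. For each $l\le M$, apply Theorem \ref{short}, with an exponent between $\frac15$ and $\sigma$, to the interval $(x/l^2,(x+y)/l^2]$. We find that the number of $n\in(x,x+y]$ with $l\le M$ is
\[
\frac{6y}{\pi^2}\sum_{l\le M}\frac1{l^2}+o(y)\ge\left(1-\frac1M-o(1)\right)y.\qedhere
\]
\end{proof}

For a positive integer $k$, set
\begin{equation}\label{params}
\theta=\frac15+\frac\eta2,\qquad U=5^{\theta k},\qquad m=\left\lceil\frac{\log U}{\eta\log2}\right\rceil.
\end{equation}
Given an integer $u\in(U,2U]$ coprime to $30$, we define
\[
t_w=\frac{5^k}{uw}\qquad\text{for }w\in\Gamma.
\]
Write $w=w_1/w_2$ with $w_1,w_2$ coprime and $w_1>0$. Then $t_w=5^kw_2/(uw_1)$ in lowest terms, so
\begin{equation}\label{sizes}
h(t_w)\ge k\log5\qquad\text{and}\qquad\rho(t_w)\le\log(60U).
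\end{equation}
If $\|w\|\le m$, then $w_1,|w_2|\le6^m$, and therefore $h(t_w)=O_\eta(k)$.

\begin{proposition}\label{choice}
Let $R$ be as in Lemma \ref{descent}. For every $k$ sufficiently large in terms of $\eta$, there is an integer $u\in(U,2U]$ coprime to $30$ such that

$(1)$ $r_1(t_w)\ge h(t_w)-O(1)$ for all $w\in\Gamma$ with $\|w\|\le R$, with an absolute implied constant;

$(2)$ $r_1(t_w)\ge(1-\eta)\log U$ for all $w\in\Gamma$ with $\|w\|\le m$.
\end{proposition}

\begin{proof}
There are $(\frac4{15}+o(1))U$ candidates for $u$. We have $r_1(t_w)=\log\rad(n_w(u))$, where
\[
n_w(u)=|5^kw_2-uw_1|.
\]
This integer is nonzero because $5\nmid uw_1$. For fixed $w$, it takes each value for at most two $u$.

First let $\|w\|\le R$. The integers $n_w(u)$ lie in an interval $(x,x+y]$ with $x\sim5^k|w_2|$ and $y=w_1U+1$. Since $\frac15<\theta<1$, Lemma \ref{almost} shows that at most $(2w_1/M+o(1))U$ values of $u$ satisfy $\rad(n_w(u))<n_w(u)/M^2$. There are finitely many such $w$. So we can fix an absolute constant $M$ for which, when $k$ is large, at most $U/10$ values of $u$ are excluded in total. For the remaining $u$,
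\[
r_1(t_w)\ge\log n_w(u)-2\log M=h(t_w)-O(1),
\]
which is $(1)$.

Next let $\|w\|\le m$. Then $n_w(u)\le U^{C_1}$ for some $C_1$ depending only on $\eta$. By Lemma \ref{rankin} with $\epsilon=\eta/(2C_1)$, the number of $u$ with $\rad(n_w(u))<U^{1-\eta}$ is $O_\eta(U^{1-\eta/2})$. There are at most $2(2m+1)^2=O_\eta(\log^2U)$ such $w$, so $(2)$ fails for only $o(U)$ values of $u$. As $\frac4{15}>\frac1{10}$, some $u$ satisfies both conditions.
\end{proof}

\section{Limit Points of the Quality}\label{sec:main}

We now combine the previous two sections to prove Theorem \ref{Thm1}.

\begin{theorem}\label{mainthm}
Let $0<\eta<\frac1{10}$. There is a constant $C_2=C_2(\eta)$ such that, for every sufficiently large integer $k$, some $t\in\Q$ satisfies
\[
k\le h(t)\le C_2k\qquad\text{and}\qquad\tfrac56-2\eta\le\lambda(t)\le1+2\eta.
\]
\end{theorem}

\begin{proof}
Use the notation \eqref{params}, and choose $u$ as in Proposition \ref{choice}. Let $W=\{w\in\Gamma\mid\|w\|\le m\}$. Consider the rational numbers $t_w$ and $\varphi_J(t_w)$, where $w\in W$ and $J$ is a member of a link in $\mathcal{K}$. By \eqref{sizes}, the sentence following it, and Lemma \ref{transfer}, their heights lie between $k$ and $C_2k$ for a suitable $C_2$. Suppose for a contradiction that $\lambda$ does not lie in $I_\eta$ at any of these numbers.

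If $\|w\|\le R$, then Proposition \ref{choice}$(1)$ gives $\lambda(t_w)\ge1-O(1/k)$. Since $\lambda(t_w)\notin I_\eta$, it follows that $t_w$ is ordinary.

On the other hand, take $w=2^m\in W$. Then $h(t_w)\ge m\log2\ge\eta^{-1}\log U$, and by \eqref{trivial} and \eqref{sizes},
\[
\lambda(t_w)\le1+\frac{\log U+O(1)}{h(t_w)}\le1+2\eta.
\]
Since $\lambda(t_w)\notin I_\eta$, we have $\lambda(t_w)<\frac56$, so this $t_w$ is not ordinary.

Among the $w\in W$ for which $t_w$ is not ordinary, choose one with $\|w\|$ minimal. By the above, $\|w\|>R$. Let $(K,K')$ be the link given by Lemma \ref{descent}. We check the hypotheses of Proposition \ref{spread} for $t=t_w$. Hypothesis $(1)$ holds by assumption. Hypothesis $(2)$ follows from \eqref{sizes}, since $\theta<\frac15+\eta$. By Proposition \ref{choice}$(2)$ and \eqref{sizes},
\[
r_1(t_w)\ge\rho(t_w)-\log60-\eta\log U\ge\rho(t_w)-\eta h(t_w),
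\]
because $h(t_w)-\log U\ge(1-\theta)k\log5$ and $k$ is large. This is hypothesis $(3)$. Finally, for $z$ in the base we have $t_w/z=t_{wz}$ and $\|wz\|<\|w\|$, so $(4)$ holds by minimality. Proposition \ref{spread} now shows that $t_w$ is ordinary, a contradiction.
\end{proof}

To obtain Theorem \ref{Thm1}, take $\eta$ small in terms of $\epsilon$ and $k=\lceil\log X\rceil$. For large $X$, the triple attached to $t$ has $X\le c\le X^{C_2+1}$, and the reciprocal of its quality is $\lambda(t)+O(1/k)$. This gives the second assertion. Letting $\epsilon\to0$ and $X\to\infty$ produces a sequence of distinct triples, a subsequence of which has qualities converging to a point of $[1,\frac65]$.

It remains to prove Theorem \ref{Thm2}. The $ABC$ Conjecture excludes every limit point greater than $1$, so only the converse requires an argument.

\begin{theorem}\label{equivthm}
If the $ABC$ Conjecture is false, then $\mathcal{L}$ meets $(1,\frac32]$.
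\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of limits of convergent sequences $\lambda(t_n)$ with $h(t_n)\to\infty$. This is a closed subset of $[0,3]$, and its nonzero elements are the reciprocals of the elements of $\mathcal{L}$. Suppose that the $ABC$ Conjecture is false and that $\Lambda$ does not meet $[\frac23,1)$. Since $\Lambda$ is closed, there is an $\eta\in(0,\frac1{10})$ such that $\Lambda$ does not meet $[\frac23-\eta,1)$. By compactness, every $t$ of sufficiently large height satisfies
\begin{equation}\label{gap}
\lambda(t)\le1-\tfrac\eta2\qquad\Longrightarrow\qquad\lambda(t)<\tfrac23-\eta.
\end{equation}

Consider the sets $T_i$ and $S_i=T_{i-1}\cup T_i$ given below, where $\infty$ belongs to every set and is omitted from the lists.
\[
{\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}\hline
i&0&1&2&3&4\\\hline
T_i&0,1,3&0,3,9&3,9,12&9,11,12&8,9,11\\
S_i&&0,1,3,9&0,3,9,12&3,9,11,12&8,9,11,12\\\hline
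\end{array}}
\]
The sets $S_1$ and $S_3$ are the images of $\{0,1,3,9,\infty\}$ under $x$ and $12-x$. The sets $S_2$ and $S_4$ are the images of $\{0,1,3,4,\infty\}$ under $3x$ and $x+8$. By Lemma \ref{cubics}, each $S_i$ is the set of cusps of some $\psi_i\in\Q(x)$ of degree $3$.

We claim that there is an $h_0$ such that, for $h(t)\ge h_0$ and $1\le i\le4$,
\begin{equation}\label{step}
r_{T_{i-1}}(t)\le(2-2\eta)h(t)\qquad\Longrightarrow\qquad r_{T_i}(t)\le(2-2\eta)h(t).
\end{equation}
Indeed, $S_i$ has just one element outside $T_{i-1}$, so the hypothesis and \eqref{trivial} give $r_{S_i}(t)\le(3-2\eta)h(t)+O(1)$. By Lemma \ref{transfer},
\[
\lambda(\psi_i(t))\le1-\frac{2\eta}3+O\!\left(\frac1{h(t)}\right)\le1-\frac\eta2.
\]
Then $\lambda(\psi_i(t))<\frac23-\eta$ by \eqref{gap}, and a second application of Lemma \ref{transfer} yields
\[
r_{T_i}(t)\le r_{S_i}(t)\le(2-3\eta)h(t)+O(1)\le(2-2\eta)h(t).
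\]
This proves the claim.

Now $T_4=T_0+8$, so $r_{T_4}(t)=r_{T_0}(t-8)$. If $t$ is negative, then $h(t-8)\ge h(t)$. By \eqref{step}, the set
\[
\mathcal{T}=\left\{t\in\Q\mid t<0,\ h(t)\ge h_0,\ r_{T_0}(t)\le(2-2\eta)h(t)\right\}
\]
is therefore stable under $t\mapsto t-8$.

The set $\mathcal{T}$ is not empty. Since the $ABC$ Conjecture fails, $\Lambda$ has an element less than $1$, and hence less than $\frac23-\eta$. So there are negative $t$ of arbitrarily large height with $\lambda(t)<\frac23$. For these, $r_{T_0}(t)\le\frac53h(t)+O(1)$ by \eqref{trivial}, and $\frac53<2-2\eta$.

Fix $-a/b\in\mathcal{T}$ with $a,b$ coprime and positive, and let $a_j=a+8jb$. Then $-a_j/b\in\mathcal{T}$ for all $j\ge0$. Let $n$ be a positive integer and put $X=a_n+3b$. For $0\le j\le n$ we obtain
\[
\rad(a_j)\rad(a_j+b)\rad(a_j+3b)\le X^2.
\]
Thus, for each such $j$, one of $a_j$, $a_j+b$, $a_j+3b$ has radical at most $X^{2/3}$. This gives $n+1$ distinct positive integers up to $X$ with radical at most $X^{2/3}$. By Lemma \ref{rankin}, $n+1=O(X^{5/6})=O_{a,b}(n^{5/6})$, which is false for large $n$.
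\end{proof}

\end{document}
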